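\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{pb}{Problem}
\newtheorem{definition}{Definition}
\newcommand{\od}{\overrightarrow{diam}}

\begin{document}

\title{Oriented diameter of graphs with given connectivity\\ and maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The oriented diameter of a bridgeless graph is the least diameter of its strong orientations. It was recently shown that the maximum oriented diameter of a graph of diameter $d$ is $\frac12d^2+O(d)$, as in the 1978 examples of Chv\'atal and Thomassen. These examples have many cut vertices. In this paper, we determine the leading coefficient for every prescribed connectivity and maximum degree. We prove that every 2-connected graph of diameter $d$ and maximum degree $\Delta\ge3$ has oriented diameter at most $\frac{\Delta-2}{2\Delta-2}d^2+12d$, and that the coefficient is best possible even for $\Delta$-regular $\Delta$-connected graphs. In particular, it equals $\frac14$ for bridgeless cubic graphs. We obtain the corresponding results for radius and for edge-connectivity. Without a bound on the degree, we show that graphs of arbitrarily high connectivity can have oriented diameter at least $\lceil d^2/2\rceil+d$, which is the exact maximum for $d\ge22$.
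\end{abstract}

\section{Introduction}

All graphs are finite, simple and connected. We write $d(u,v)$ for the distance between two vertices of a graph $G$, and $N(U)$ for the set of vertices outside $U\subseteq V(G)$ that have a neighbor in $U$. In an orientation of $G$, the length of a shortest directed path from $u$ to $v$ is denoted by $\partial(u,v)$. The orientation is \emph{strong} if all these distances are finite. Its \emph{diameter} is $\max_{u,v}\partial(u,v)$, and its \emph{radius} is $\min_u\max_v\max\{\partial(u,v),\partial(v,u)\}$.

By a theorem of Robbins \cite{R}, the graphs with a strong orientation are exactly the bridgeless ones. The \emph{oriented diameter} $\od(G)$ of such a graph is the least diameter of an orientation. Let $f(d)$ be the maximum of $\od(G)$ over all bridgeless graphs of diameter $d$. The study of this function began in 1978 with the following result; see also \cite{KLW} for the lower bound when $d$ is odd.

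\begin{thm}[Chv\'atal and Thomassen \cite{CT}]\label{CT}
Every bridgeless graph of radius $r$ has an orientation of radius at most $r^2+r$, and this is sharp. Moreover, $\lceil d^2/2\rceil+d\le f(d)\le 2d^2+2d$.
\end{thm}

Babu, Benson, Rajendraprasad and Vaka \cite{BB} lowered the coefficient 2 to $1.373$. In 2026, Ai, Feng, Lei and Ren \cite{AFLR} and Chen, Lin, Wang and Zheng \cite{CLWZ} independently showed that the right coefficient is $\frac12$. Their results were then sharpened as follows.

\begin{thm}[Ai et al.\ \cite{A8}, Zheng and Chen \cite{ZC}]\label{known}
We have $f(d)\le\lceil d^2/2\rceil+d+18$ for $d\ge2$, and $f(d)=\lceil d^2/2\rceil+d$ for $d\ge22$.
\end{thm}

Degree conditions have mostly been studied together with the order $n$; see \cite{ACF} for the minimum degree and \cite{DGS} for the maximum degree. For bridgeless cubic graphs, Chang, Dankelmann, Mafunda and Zhang \cite{CDMZ} found the sharp bound $\lfloor 3n/4\rfloor$. For graphs with domination number $\gamma$, Wang and Chen \cite{WC} proved the sharp bound $\lceil(7\gamma+1)/2\rceil$ conjectured by Kurz and L\"atsch \cite{KL}. Since the extremal graph for that bound has many cut vertices, they proposed to study the oriented diameter of 2-connected graphs.

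The same question arises for $f(d)$, whose classical extremal graphs are built from cycles glued at cut vertices. We answer it up to a linear error term, for every connectivity and every maximum degree.

\begin{thm}\label{main}
Let $\Delta\ge3$.
\begin{itemize}
\item[(1)] Every 2-connected graph $G$ with maximum degree at most $\Delta$ and diameter at most $d$ satisfies
$$\od(G)\le\frac{\Delta-2}{2\Delta-2}\,d^2+12d.$$
\item[(2)] For every $d\ge16$, there is a $\Delta$-regular $\Delta$-connected graph $G$ with diameter at most $d$ such that
$$\od(G)\ge\frac{\Delta-2}{2\Delta-2}\,d^2-16d.$$
\end{itemize}
\end{thm}

Thus, for every $k$ with $2\le k\le\Delta$, the coefficient for $k$-connected graphs is $\frac14,\frac13,\frac38,\frac25,\ldots$ when $\Delta=3,4,5,6,\ldots$. Forbidding cut vertices brings it below $\frac12$, and higher connectivity does not lower it further. The radius bound in Theorem \ref{CT} improves by the same factor.

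\begin{thm}\label{radius}
Let $\Delta\ge3$. Every 2-connected graph with maximum degree at most $\Delta$ and radius at most $r$ has an orientation of radius at most $\frac{\Delta-2}{\Delta-1}r^2+6r$. The coefficient of $r^2$ is best possible, even for $\Delta$-regular $\Delta$-connected graphs.
\end{thm}

The upper bounds are proved by splitting a breadth-first forest into branches, directing some branches downwards and the others upwards, and recursing. This scheme is due to Chv\'atal and Thomassen, and the device of making the branches of one direction pairwise nonadjacent appears in \cite{ZC}, which builds on \cite{A8}. Each level costs one long detour, either on the way to a vertex or on the way back. Our new tool is an exchange that needs both 2-connectivity and bounded degree: after a suitable step, one level can be cleared with no detour in one direction, at the price of $\Delta-2$ detours in the other. We use the exchange only when the two directions are far out of balance. The graphs in Theorem \ref{main}(2) show that its price cannot be reduced.

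When the degree is unrestricted, connectivity does not help. As far as we know, the best earlier lower bound for graphs of arbitrarily high connectivity was $d^2/4+d$, from \cite{CT}.

\begin{thm}\label{conn}
For all $k\ge2$ and $d\ge2$, there is a $k$-connected graph $G$ of diameter $d$ with $\od(G)\ge\lceil d^2/2\rceil+d$. Consequently, for $d\ge22$ the maximum oriented diameter of a $k$-connected graph of diameter $d$ is exactly $\lceil d^2/2\rceil+d$.
\end{thm}

Finally, Theorem \ref{main} settles the problem for edge-connectivity. The case $k=2$ is that of bridgeless graphs.

\begin{cor}\label{edge}
Let $2\le k\le\Delta$ and $\Delta\ge3$. The maximum oriented diameter of a $k$-edge-connected graph with maximum degree at most $\Delta$ and diameter at most $d$ is $\frac{\Delta-2}{2\Delta-2}d^2+O(d)$ if $\Delta<2k$, and $\frac12d^2+O(d)$ if $\Delta\ge2k$.
\end{cor}

Throughout the paper, we put
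$$j=\Delta-2\qquad\text{and}\qquad\alpha=\frac{j}{j+1}.$$

\section{Recursive structure in 2-connected graphs}

In this section, $G$ is 2-connected with maximum degree at most $\Delta$, and $S$ is a nonempty vertex set such that $d(x,S)\le r$ for every vertex $x$. The \emph{height} of $x$ is $h(x)=r-d(x,S)\ge0$. For each $x\notin S$, fix a neighbor of height $h(x)+1$ as its \emph{parent}. The edges joining vertices to their parents are the \emph{forest edges}. Children and descendants refer to this forest, and each vertex counts as its own descendant.

\begin{definition}
A \emph{piece} is a nonempty set $U\subseteq V(G)\setminus S$ that induces a connected subgraph and contains all children of its vertices. It has \emph{level} $t$ if all its vertices have height at most $t-1$. Its vertices of height exactly $t-1$ are then its \emph{top vertices}. A piece of level $t$ is \emph{narrow} if it has no top vertex, or if it has at most $j$ top vertices and these have a common parent outside $S$.
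\end{definition}

For example, the components of $G-S$ are pieces of level $r$. A \emph{root} of a piece $U$ is a vertex of $U$ whose parent is not in $U$, and the set of descendants of a root is a \emph{branch}. The branches partition $U$, and every top vertex is a root. The only forest edges leaving $U$ join the roots to their parents. Two branches are \emph{adjacent} if some edge joins them.

A \emph{move} on a piece $U$ of level $t$ declares some vertices of $U$ \emph{settled} and directs some edges. Each directed edge joins a settled vertex to a settled vertex or to a vertex of $N(U)$, and all children of unsettled vertices must be unsettled. The components formed by the unsettled vertices are therefore pieces, called the \emph{new pieces}. No edge meets two new pieces, and the move directs no edge meeting a new piece. Hence the new pieces can be treated independently afterwards.

\begin{definition}
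The \emph{excess} of a directed walk of length $\ell$ between $x\in U\cup N(U)$ and $s\in N(U)$, in either direction, is $\ell-h(s)+h(x)$. In a move at level $t$, the vertex $x$ has \emph{cost} $(a,b)$ if there are a directed walk from $x$ to $N(U)$ of excess at most $2ta$ and a directed walk from $N(U)$ to $x$ of excess at most $2tb$. A new piece $U'$ has cost $(a,b)$ if every vertex of $N(U')$ does.
\end{definition}

The vertices of $N(U)$ have cost $(0,0)$. If a walk from $x\in U'$ to $N(U')$ is continued to $N(U)$, then the two excesses add, and the same holds in the other direction. Reversing all arcs of a move turns each cost $(a,b)$ into $(b,a)$.

All our moves are built from the following \emph{coloring step}. Color a family of pairwise nonadjacent branches of $U$ red, and color the other branches blue. A non-forest edge is \emph{crossing} if it joins a red vertex to a blue vertex, or a vertex of $U$ to a vertex of $N(U)$.
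\begin{itemize}
\item Direct each crossing edge away from its red end, if it has one, and towards its blue end, if it has one.
\item Settle each $x\in U$ that has a descendant incident with a crossing edge.
\item Direct the edge between a settled vertex $x$ and its parent towards $x$ if $x$ is red, and away from $x$ if $x$ is blue.
\end{itemize}

\begin{lem}\label{step}
After a coloring step on a piece of level $t$, every new piece is monochromatic. Red settled vertices and red new pieces have cost $(1,0)$, and blue ones have cost $(0,1)$. Every red new piece lies in a single branch. If the root $v$ of this branch is settled, then the piece is narrow of level $t'$ for every $t'\ge h(v)$.
\end{lem}

\begin{proof}
Let $x$ be red and settled. The forest path from $N(U)$ down to $x$ is directed and has excess 0. Let $yy'$ be a crossing edge such that $y$ is a descendant of $x$. Go down from $x$ to $y$, cross to $y'$ and, if $y'$ is blue, go up the forest to $N(U)$. This walk is directed, and its excess is $2h(x)+1-h(y)-h(y')<2t$. So $x$ has cost $(1,0)$. The blue case is symmetric.

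No unsettled vertex is incident with a crossing edge. Hence a new piece is monochromatic, and each of its neighbors lies in $N(U)$ or is settled and has the same color. This gives the costs of the new pieces.

Since red branches are pairwise nonadjacent, a red new piece $U'$ lies in a single branch. Suppose that its root $v$ is settled. Then $U'$ has level $h(v)$, and its vertices of height $h(v)-1$ are children of $v\notin S$. Besides its parent, $v$ has a second neighbor outside $U'$, namely a settled child or the other end of a crossing edge. So $U'$ contains at most $\Delta-2=j$ children of $v$. At levels greater than $h(v)$, it has no top vertex.
\end{proof}

\begin{lem}\label{ordinary}
Every piece of level $t$ admits a move in which each settled vertex and each new piece is of one of two kinds:
\begin{itemize}
\item[(i)] it has cost $(1,0)$ and, if it is a piece, it is narrow of level $t-1$;
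\item[(ii)] it has cost $(0,1)$ and, if it is a piece, it has level $t-1$.
\end{itemize}
\end{lem}

\begin{proof}
Apply the coloring step with a maximal family of pairwise nonadjacent branches. If there are at least two branches, then each is adjacent to a branch of the other color, by connectedness and maximality. If there is only one branch, then some non-forest edge leaves it, as $G$ has no bridge. In both cases every root is settled. In particular, all top vertices are settled, and Lemma \ref{step} gives the result.
\end{proof}

The next lemma is the exchange described in the introduction.

\begin{lem}\label{exchange}
Every narrow piece of level $t$ admits a move in which each settled vertex and each new piece is of one of two kinds:
\begin{itemize}
\item[(i)] it has cost $(1,j)$ and, if it is a piece, it is narrow of level $t-2$;
\item[(ii)] it has cost $(0,j)$ and, if it is a piece, it has level $t-1$.
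\end{itemize}
\end{lem}

\begin{proof}
Let $U$ be the piece. If it has no top vertex, then it has level $t-1$ and we do nothing. Otherwise, let $v\notin S$ be the common parent of its top vertices. Call a branch \emph{high} if its root is a top vertex, and \emph{low} otherwise. We first find a coloring step that settles at least one top vertex.

Suppose that there is a low branch. As $U$ is connected, some low branch is adjacent to a high branch. Color this low branch red and all other branches blue. Then the roots of both branches are settled. The red root has height at most $t-2$, so every red new piece is narrow of level $t-2$ by Lemma \ref{step}.

Suppose that all branches are high, and color them all blue. Since $v$ is not a cut vertex and $S$ is disjoint from $U\cup\{v\}$, some edge joins $U$ to $N(U)\setminus\{v\}$. All forest edges leaving $U$ end at $v$, so this edge is crossing. Again a top vertex is settled.

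In both cases, every blue new piece is narrow of level $t$ and has fewer top vertices than $U$. Repeat the step on each blue new piece that still has a top vertex, and regard all these steps as one move. Each vertex takes part in at most $j$ steps, and is blue in all of them except possibly the last. Costs add, so the vertices and pieces that end red are of kind (i), and those that end blue are of kind (ii).
\end{proof}

We now combine the two moves.

\begin{lem}\label{key}
The edges of $G$ that do not lie inside $S$ can be directed so that every vertex has a directed path to $S$ and a directed path from $S$, each of length at most $\alpha r^2+6r$.
\end{lem}

\begin{proof}
Each piece that we treat carries a level $t$ and two counters $(a,b)$. We start with the components of $G-S$, with $t=r$ and $a=b=0$. After a move, a new piece receives the level stated for its kind, and the cost stated for its kind is added to the counters. We maintain the following conditions:
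\begin{itemize}
\item[(A)] $j\max\{a,b\}+\min\{a,b\}\le j(r-t)$;
\item[(B)] $|a-b|\le j+1$, and the piece is narrow if equality holds.
\end{itemize}
Consider a piece satisfying (A) and (B). We may assume that $a\ge b$, since otherwise we use the same moves with all arcs reversed.

If $a-b\le j$, apply Lemma \ref{ordinary}. One counter increases by 1 and the level drops by 1, so (A) is preserved. For kind (i), the new difference is at most $j+1$ and the piece is narrow. For kind (ii), the new difference is $|a-b-1|\le j$. So (B) is preserved.

If $a-b=j+1$, then the piece is narrow and we apply Lemma \ref{exchange}. For kind (i), the counters become $(a+1,b+j)$. The left side of (A) increases by $2j$ and the level drops by 2. The new difference is $2\le j+1$, and the piece is narrow. For kind (ii), the counters become $(a,b+j)$. The left side of (A) increases by $j$, the level drops by 1, and the new difference is $1\le j$. So (A) and (B) are again preserved.

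Adding the inequalities in (A) and (B) and dividing by $j+1$ gives $\max\{a,b\}\le\alpha(r-t)+1$. A move lowers the level by at most 2. Therefore, for either kind, the counters after a move at level $t$ satisfy
\begin{equation}\label{count}
\max\{a,b\}\le\alpha(r-t+2)+1.
\end{equation}

There is no piece of level at most 0, so every vertex $x\notin S$ is eventually settled. Let $r=t_1>\cdots>t_m\ge1$ be the levels of the moves applied to pieces containing $x$. Let $a_i$ be the first coordinate of the cost stated, in the $i$th move, for the new piece containing $x$, or for $x$ itself if $i=m$. By concatenation, there is a directed walk from $x$ to $S$ whose excess is at most
$$\sum_{i=1}^m2t_ia_i=2\sum_{s=1}^r\ \sum_{i:\,t_i\ge s}a_i\le2\sum_{s=1}^r\bigl(\alpha(r-s+2)+1\bigr)=\alpha r(r+3)+2r,$$
where the inequality follows from \eqref{count}. The length of this walk is its excess plus $d(x,S)$, and hence at most $\alpha r^2+6r$. The second coordinates give a walk from $S$ to $x$ in the same way. The remaining edges are directed arbitrarily.
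\end{proof}

To pass from radius to diameter, we use the central subgraph of Chen, Lin, Wang and Zheng \cite{CLWZ}; see also \cite{AFLR,ZC}. We include a short proof of the form we need.

\begin{lem}\label{core}
Every bridgeless graph of diameter $D\ge1$ has a strongly oriented subgraph $H$ of diameter at most $6D$ such that every vertex is within distance $D/2$ of $V(H)$.
\end{lem}

\begin{proof}
Let $P$ be a shortest path between vertices $x$ and $y$ at distance $D$. Put $X=\{z:d(x,z)\le d(y,z)\}$, and let $Y$ be its complement. Shortest paths from $x$ to vertices of $X$ stay in $X$, and shortest paths from $y$ to vertices of $Y$ stay in $Y$. So there are shortest-path trees $T_x$ on $X$ and $T_y$ on $Y$, rooted at $x$ and $y$, that together contain all of $P$ except its unique edge $e$ between $X$ and $Y$.

Direct $P$ towards $x$, the other edges of $T_x$ away from $x$, and the other edges of $T_y$ towards $y$. Direct each edge $e'\ne e$ between $X$ and $Y$ towards $Y$. There is such an edge, since $e$ is not a bridge. The unique cycle in $T_x\cup T_y\cup\{e,e'\}$ is directed, contains $e$, and has length at most $3D+1$. The union $H$ of these cycles is therefore strong, with diameter at most $6D$, and it contains every edge between $X$ and $Y$.

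Let $z\in X$, and let $u$ be the last vertex of $X$ on a shortest path from $z$ to $y$. Then $u\in V(H)$ and $d(u,y)\ge D/2$, so $d(z,u)\le D/2$. The case $z\in Y$ is symmetric.
\end{proof}

\section{Oriented diameter and maximum degree}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{radius}]
For Theorem \ref{radius}, apply Lemma \ref{key} with $S$ consisting of a central vertex. For Theorem \ref{main}(1), take $H$ from Lemma \ref{core}, keep its orientation, and apply Lemma \ref{key} with $S=V(H)$ and $r=\lfloor d/2\rfloor$. Direct any remaining edges arbitrarily. The resulting diameter is at most
$$2(\alpha r^2+6r)+6d\le\frac{\alpha}{2}d^2+12d,$$
and $\frac\alpha2=\frac{\Delta-2}{2\Delta-2}$.
\end{proof}

We turn to the lower bounds. Put $q=\Delta-1$. For $r\ge3$, let $T$ be the tree with root $o$ in which all leaves have depth $r$ and all other vertices have degree $\Delta$. The height of a vertex is $h(x)=r-d(o,x)$. Given any cyclic order of the $N=\Delta q^{r-1}$ leaves, label them in this order by the integers modulo $N$. Define a graph $R$ on the leaves by joining any two at cyclic distance at most $\lfloor q/2\rfloor$. If $q$ is odd, then $N$ is even, and we also join $i$ to $i+q$ for each even $i$. Thus $R$ is $q$-regular, and each of its edges joins leaves at cyclic distance at most $q$.

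\begin{lem}\label{halin}
For every cyclic order of the leaves, $T\cup R$ is $\Delta$-regular and $\Delta$-connected.
\end{lem}

\begin{proof}
Regularity is clear. We first show that $R$ is $q$-connected. Put $m=\lfloor q/2\rfloor$ and delete at most $q-1$ leaves. Two cyclically consecutive surviving leaves are adjacent unless a run of at least $m$ deleted leaves lies between them. So $R$ stays connected unless there are two such runs. In that case $q=2m+1$, both runs have length $m$, and the surviving leaves form two intervals $A$ and $B$, each connected. We may assume that $|B|\ge q$, as $N\ge6q$. If $|A|=1$, then the edge of cyclic length $q$ at the vertex of $A$ ends in $B$. Otherwise, one of the last two vertices of $A$ has an even label $i$, and $i+q\in B$ because $q\ge m+2$. So $R$ is $q$-connected.

Now delete at most $\Delta-1=q$ vertices from $T\cup R$. If they are all leaves, then the rest of $T$ is connected. Otherwise, the rest of $R$ is connected. Each surviving non-leaf has $\Delta$ paths in $T$ to leaves that are disjoint apart from their first vertex, and one of these paths survives.
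\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{main} and \ref{radius}]
Let $r\ge8$. The graph will be $G=T\cup R$ for a suitable cyclic order, so it has radius at most $r$ and diameter at most $2r$. Draw $T$ in the plane, so that the leaves below any vertex are consecutive from left to right.

Mark two children $u,u'$ of $o$. Recursively, mark $j$ of the $j+1$ children of each marked vertex of height at least 7. The marked vertices and $o$ are called \emph{nodes}. The \emph{zone} $Y_v$ of a node $v$ is the set of vertices for which $v$ is the first node on the path of $T$ up to $o$. The zones partition $V(T)$. If $v$ is marked and $h(v)\ge7$, then $Y_v$ consists of $v$ and the subtree of its unmarked child. Every zone contains at least $q^6\ge32q$ leaves.

For a node $v$, let $v'$ be its first marked child and $v''$ its next marked sibling, whenever these exist. The pairs $vv'$ and $vv''$ are called \emph{links}. Thus a node and its marked children are joined by a path of links starting at that node. Split the left-to-right list of the leaves of $Y_v$ into three consecutive \emph{parts} $A_1,A_2,A_3$ whose sizes differ by at most one. Define lists recursively by
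$$\sigma(v)=A_1\ \sigma(v')\ A_2\ \sigma(v'')\ A_3,$$
omitting the terms that do not exist. The list $\sigma(o)$ contains each leaf once, and we take it as the cyclic order.

Each link has a \emph{port} in the zone of each of its ends. In $Y_v$, the port of $vv'$ consists of the last $q$ leaves of $A_1$ and the first $q$ leaves of $A_2$. The port of $vv''$ is defined in the same way from $A_2$ and $A_3$. If $v\ne o$, the port of the remaining link at $v$ consists of the first $q$ leaves of $A_1$ and the last $q$ leaves of $A_3$. Every part has more than $2q$ leaves, so the ports are disjoint, and each edge of $R$ lies in one part or joins two consecutive parts. Consequently, an edge between different zones either joins a marked vertex to its parent or joins the two ports of a link.

Put $\ell(v)=h(v)-6$ for marked $v$, and $\ell(o)=0$.

\begin{claim}\label{ports}
Every path in $G[Y_v]$ between two different ports has length at least $2\ell(v)$.
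\end{claim}

\noindent\emph{Proof.}
We may assume that $\ell(v)>0$. Number the $n=q^{h(v)-1}$ leaves of $Y_v$ from left to right. The numbers of two leaves in different ports differ by at least $n/3-2q\ge n/4$.

Let $g(s)=3q(q^{s/2}-1)$, and cut the path at each leaf on it. A segment of length 1 is an edge of $R$ and changes the number by at most $q\le g(1)$. Any other segment is a path of $T$ of some length $2s$, and changes the number by at most $q^s-1\le g(2s)$. Since $g$ is convex and $g(0)=0$, we have $g(s)+g(s')\le g(s+s')$. Hence the length $L$ of the path satisfies $g(L)\ge n/4$. This gives $q^{L/2}\ge q^{h(v)-2}/12\ge q^{h(v)-6}$.\hfill$\square$

\medskip
Fix a strong orientation of $G$, and define a network $M$ on the nodes. Each link $vw$ is a two-way edge of length $\ell(v)+\ell(w)$. Each edge of $T$ between two nodes is an arc of length 0, directed as in the orientation. Let $\mu$ denote directed distance in $M$.

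\begin{claim}\label{project}
For any two nodes $z$ and $z'$, we have $\partial(z,z')\ge\mu(z,z')$.
\end{claim}

\noindent\emph{Proof.}
On each link $vw$, place a point at distance $\ell(v)$ from $v$ and $\ell(w)$ from $w$, and map both ports of the link to this point. Map each node to itself. Split a directed path from $z$ to $z'$ into maximal segments inside zones. A segment in $Y_v$ has each of its ends at $v$ or in a port. Its length is at least $h(v)\ge\ell(v)$ if it joins $v$ and a port, and at least $2\ell(v)$ if it joins different ports, by Claim \ref{ports}. So the images of its ends are joined along links by a walk of no greater length. An arc between two zones either has both ends mapped to the same point or is an arc of $M$. Together these give a directed walk from $z$ to $z'$ in $M$ that is no longer than the path.\hfill$\square$

\begin{claim}\label{gain}
Every marked vertex $v$ with $h(v)\ge7$ has a marked child $c$ such that
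$$j\mu(c,v)+\mu(v,c)\ge2j\ell(c).$$
\end{claim}

\noindent\emph{Proof.}
Let $c_1,\ldots,c_j$ be the marked children of $v$, in order. In $M$, each node separates the marked vertices below it from all other nodes. So a shortest path between $v$ and some $c_i$, in either direction, uses only the links $vc_1,c_1c_2,\ldots,c_{j-1}c_j$ and the arcs between $v$ and these children. Each of these links has length at least $2\ell(c_1)$.

If some edge $vc_i$ is directed towards $c_i$, then a shortest path from $c_i$ to $v$ starts with a link, and we take $c=c_i$. Otherwise, all these edges are directed towards $v$. Then a shortest path from $v$ to $c_j$ uses all $j$ links, and we take $c=c_j$.\hfill$\square$

\medskip
Start at $u$ and apply Claim \ref{gain} repeatedly. By the separation property just used, distances add along the resulting chain of nodes. We reach a node $z$ below $u$ with
$$j\mu(z,u)+\mu(u,z)\ge jW,\qquad\text{where}\quad W=\sum_{h=6}^{r-2}2(h-6)=(r-7)(r-8).$$
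Let $a$ and $b$ be the maxima of $\mu(z,u)$ and $\mu(u,z)$, respectively, over all nodes $z$ below $u$. Then $ja+b\ge jW$. Applying this to the reversed orientation gives $a+jb\ge jW$. Hence $a+b\ge2\alpha W$. The corresponding maxima $a',b'$ for $u'$ also satisfy $a'+b'\ge2\alpha W$.

Every path in $M$ between a node below $u$ and a node below $u'$ passes through $u$ and $u'$. By Claim \ref{project}, the diameter of the orientation is therefore at least
$$\max\{a+b',\,a'+b\}\ge2\alpha(r-7)(r-8).$$
For $r=\lfloor d/2\rfloor$, this is at least $\frac\alpha2(d-15)(d-17)\ge\frac\alpha2d^2-16d$. Together with Lemma \ref{halin}, this proves Theorem \ref{main}(2). The radius of an orientation is at least half its diameter, so it is at least $\alpha(r-7)(r-8)$. This completes the proof of Theorem \ref{radius}.
\end{proof}

\section{Oriented diameter and connectivity}

The idea for Theorem \ref{conn} is that a vertex of very large degree can act as a cut vertex for all short paths.

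\begin{proof}[Proof of Theorem \ref{conn}]
Put $r=\lfloor d/2\rfloor$, $B=\lceil d^2/2\rceil+d$ and $w=kB$. Take a plane tree with root $o$ in which all leaves have depth $r$ and every other vertex has $20w$ children. As before, the height $h$ is $r$ minus the depth. Let $F$ be obtained by joining any two leaves whose left-to-right positions differ by at most $k$. After fewer than $k$ vertices are deleted, the surviving leaves induce a connected graph, and every other surviving vertex still has a path down to a leaf. So $F$ is $k$-connected.

If $d$ is even, let $G=F$. If $d$ is odd, take two copies of $F$ with roots $o$ and $o'$. Add the edge $oo'$ and a clique of $k$ new vertices, each joined to the first $k$ leaves of both copies. In both cases, $G$ is $k$-connected and has diameter at most $d$.

Let $v$ be a vertex with children $c_1,\ldots,c_{20w}$, from left to right. Call $c_i$ \emph{inner} if $2w<i\le18w$, and define its \emph{window} to be the union of the subtrees of $c_{i-w},\ldots,c_{i+w}$. An edge between leaves changes the index of the subtree by at most $k$, and no window contains any of the first $k$ leaves. This gives the following property.
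\begin{itemize}
\item[($*$)] A path of length at most $B$ that starts in the subtree of an inner child $c$ of $v$ and avoids $v$ stays in the window of $c$.
\end{itemize}
In particular, consider a leaf below the child of $o$ with index $5w$ and a leaf below the child with index $15w$, the latter taken in the second copy if $d$ is odd. By ($*$), their distance is $d$. So $G$ has diameter exactly $d$.

Suppose that some orientation of $G$ has diameter less than $B$. If $d$ is odd, we may assume that $oo'$ is directed towards $o$. Let $v$ be a non-leaf of a tree, and let $i\in\{5w,15w\}$. Take a shortest directed path from $v$ to $c_i$, delete $v$, and apply ($*$) to the reverse of what remains. We obtain an arc from $v$ to an inner child whose index is within $w$ of $i$. In the same way, there is an arc to $v$ from such a child.

Using $i=5w$, choose a directed path $o=v_r,v_{r-1},\ldots,v_0=z$ in which each $v_{t-1}$ is an inner child of $v_t$. Using $i=15w$, choose similarly a directed path of inner children from a leaf $z'$ up to $o$, or up to $o'$ if $d$ is odd. No window of one path meets a window of the other.

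Let $P$ be a shortest directed path from $z$ to $z'$. By ($*$), it visits $v_1,\ldots,v_r$ in this order, and it stays in their copy of $F$ until it reaches $o$. The segment from $v_{t-1}$ to $v_t$ cannot use the edge $v_{t-1}v_t$, so it leaves the subtree of $v_{t-1}$ along an edge between leaves. Its length is therefore at least $(t-1)+1+t=2t$. Hence $P$ takes at least $r^2+r$ steps to reach $o$. Symmetrically, it takes at least $r^2+r$ steps to reach $z'$ from $o$, or from $o'$ if $d$ is odd.

If $d=2r$, then $P$ has length at least $2(r^2+r)=B$. If $d=2r+1$, then the segment from $o$ to $o'$ contains a new vertex, so $P$ has length at least $2(r^2+r)+2(r+1)=B$. Both cases give a contradiction. The last assertion of the theorem follows from Theorem \ref{known}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{edge}]
A cut vertex of a $k$-edge-connected graph has degree at least $2k$, and every $\Delta$-connected graph is $k$-edge-connected. So the case $\Delta<2k$ follows from Theorem \ref{main}.

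Let $\Delta\ge2k$. The upper bound follows from Theorem \ref{known}. For the lower bound, we adapt the construction of \cite{CT}. For $t\ge3$, let $Q_t$ be a rooted cycle of length $2t+1$ if $k=2$, and a graph from Lemma \ref{halin} with degree $k$ and depth $t$ if $k\ge3$. Then $Q_t$ is $k$-regular and $k$-connected, its root has eccentricity $t$, and every cycle through its root has length at least $2t+1$. Let $G_3=Q_3$. For $t>3$, obtain $G_t$ from $Q_t$ by identifying each neighbor of the root with the root of a new copy of $G_{t-1}$. Finally, identify the roots of two copies of $G_r$, where $r=\lfloor d/2\rfloor\ge3$. The resulting graph $G$ is $k$-edge-connected, with maximum degree $2k$ and diameter at most $d$.

A strong orientation of $G$ is strong on each copy of $Q_t$. In such a copy, the root has an out-neighbor, whose directed distance to the root is at least $2t$. It also has an in-neighbor, whose directed distance from the root is at least $2t$. Following out-neighbors in one copy of $G_r$ and in-neighbors in the other, we get
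$$\od(G)\ge2\sum_{t=3}^r2t=\tfrac12d^2-O(d).\qedhere$$
\end{proof}

\section{Concluding Remarks}

The upper bounds are constructive, and the orientations can be found in polynomial time. The absence of cut vertices is used only in Lemma \ref{exchange}, and the degree bound only in Lemma \ref{step}. Corollary \ref{edge} and Theorem \ref{conn} show that, for $\Delta\ge4$, neither hypothesis alone lowers the coefficient $\frac12$.

Our results do not determine the linear term in Theorem \ref{main}, even for cubic graphs, and they do not settle $f(d)$ for $4\le d\le21$. Another question concerns planarity. In Claim \ref{gain}, the marked children of a vertex form a chain that can be entered from one end only. In a 3-connected plane graph, one would expect to enter such a chain from both ends, which should make the exchange cheaper.

\begin{pb}
What is the leading coefficient of the maximum oriented diameter of 3-connected planar graphs with diameter $d$ and maximum degree $\Delta$? Is it smaller than $\frac{\Delta-2}{2\Delta-2}$ when $\Delta\ge4$?
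\end{pb}

\end{document}
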